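\documentclass[10pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title[Extinction time on stars and graphs with hubs]
{The Eyring--Kramers law for the contact process\\ on stars at all infection rates and on graphs with hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
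We give an exact formula for the mean extinction time of the contact process on a star with $N$ leaves. From it we derive an Eyring--Kramers law, with an error term, that is uniform in $N$, in the infection rate and in the initial state. For a fixed infection rate, we then prove an Eyring--Kramers law with an explicit prefactor for every graph made of a fixed number of hubs and $N$ branches of bounded size attached to them. The branches are arbitrary and need not be alike. Examples include spiders, friendship graphs and the complete bipartite graphs $K_{m,N}$. Such estimates were previously known for complete graphs, and for stars at a fixed infection rate. The general result rests on a conditional correlation inequality, which identifies the optimal route to extinction, and on a level-crossing problem of Landau--Zener type, which gives the prefactor.
\end{abstract}

\maketitle

\section{Introduction}

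In the contact process of Harris \cite{harris}, an infected vertex of a graph recovers at rate $1$ and infects each neighbor at rate $\lambda$. On a finite graph the infection disappears at an almost surely finite time $\tau$, the \emph{extinction time}. We refer to \cite{liggett} for background.

When the infection is strong enough, the process is metastable and $\tau$ is exponentially large in the size of the graph; see \cite{mmvy,sv} for results on general graphs. An asymptotic formula for $\EE\tau$ that includes the subexponential prefactor is called an \emph{Eyring--Kramers law}. Few such laws are known for the contact process. The classical case is the complete graph, where the number of infected vertices is a birth and death chain \cite{ad}.

Stars are of particular interest, because vertices of high degree sustain the infection on trees and random graphs \cite{pemantle,cd,hd}. In many of these applications $\lambda$ tends to zero as the number $N$ of leaves grows. In that regime the available estimates concern the exponential scale. There are lower bounds of the form $e^{c\lambda^2N}$ \cite{cd,hd,ns}, and there is the upper bound $e^{(1+\varepsilon)\lambda^2N}\log N$ of \cite{periodic}. Cator and Van Mieghem \cite{cator} computed the stationary law of a modified process on the star by generating functions. Combining their solution with non-reversible potential theory, Jo \cite{jo} proved that, for fixed $\lambda$ and at least $\varepsilon N$ initially infected leaves,
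\begin{equation}\label{eq:jo}
\EE\tau=\Gamma\Bigl(\frac{2+2\lambda}{1+2\lambda}\Bigr)
\Bigl(\frac{(1+\lambda)^2}{\lambda^2N}\Bigr)^{\frac1{1+2\lambda}}
\Bigl(\frac{(1+\lambda)^2}{1+2\lambda}\Bigr)^N(1+o(1)).
\end{equation}
The exponential rate in \eqref{eq:jo} is attributed in \cite{jo} to Wang. To our knowledge, \eqref{eq:jo} is the sharpest earlier result for stars.

This article goes beyond \eqref{eq:jo} in two directions. Theorem \ref{thm:star} removes all restrictions on $\lambda$ and on the initial state, and quantifies the error. It also displays an additive logarithmic term, which dominates when $\lambda^2N$ is bounded. A similar term occurs in the order-of-magnitude bounds of Lam, Nguyen and Yang \cite{lny} for the SIRS process. Theorem \ref{thm:hubs} removes the symmetry of the star: the leaves are replaced by arbitrary bounded graphs, and the hub by any fixed number of hubs. The second theorem requires $\lambda$ to be fixed, and it does not cover graphs without hubs, such as cycles.

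Neither proof uses potential theory. On the star we solve the equation for the mean extinction time itself, which is a backward counterpart of the computation in \cite{cator}. In the general case we integrate over the trajectories of the hubs, given which the branches essentially decouple. An inequality of van den Berg, H\"aggstr\"om and Kahn \cite{bhk} shows that the cheapest trajectory is the one in which all hubs recover at the same moment. The fluctuations around it lead to the differential equation of the Landau--Zener problem \cite{zener}, which accounts for the gamma function and the power of $N$ in \eqref{eq:jo}.

\section{Model and Main Results}

We identify a configuration with its set $\xi$ of infected vertices. We use the graphical construction, with recovery marks of rate $1$ at each vertex and arrows of rate $\lambda$ along each directed edge, together with additivity and self-duality \cite{liggett}. We write $f\simeq g$ if $f/g\to1$ as $N\to\infty$.

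\subsection{Stars}
On the star with $N$ leaves, $(1,n)$ and $(0,n)$ denote the states with $n$ infected leaves and with an infected or a healthy hub, respectively. Put
\[
p=\frac{\lambda}{1+\lambda},\quad \alpha=\frac1{1+2\lambda},\quad \theta=p^2N,\quad
\cM=\frac{\Gamma(1+\alpha)}{(1+\theta)^{\alpha}}\Bigl(\frac{(1+\lambda)^2}{1+2\lambda}\Bigr)^N,\quad
\cR=\frac{\alpha\cM}{1+\theta}.
\]
Let $H_n=\sum_{k=1}^n1/k$ and $\chi_n=1-(1+\lambda)^{-n}$.

\begin{theorem}[Uniform Eyring--Kramers law on stars]\label{thm:star}
For all $N\ge1$ and $\lambda>0$,
\begin{equation}\label{eq:exact}
\EE_{(1,0)}\tau=1+\int_0^1\Bigl[\theta+\frac{1-(1-ps)^N}{(1+\lambda)s}\Bigr]\frac{(1-s)^\alpha}{(1-p^2s)^{N+1+\alpha}}\,ds.
\end{equation}
Moreover, for all $0\le n\le N$,
\begin{align}
\EE_{(1,n)}\tau&=\cM+\log(1+n+pN)+O(\cR),\label{eq:on}\\
\EE_{(0,n)}\tau&=\chi_n\,\EE_{(1,n)}\tau+(1-\chi_n)H_n+O(\chi_n\cR),\label{eq:off}
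\end{align}
where the implied constants are absolute.
\end{theorem}

\begin{remark}
For fixed $\lambda$, the theorem gives \eqref{eq:jo} with relative error $O(1/N)$. This order is optimal for a formula that does not depend on $n$, since $\EE_{(1,1)}\tau-\EE_{(1,0)}\tau=(\EE_{(1,0)}\tau-1)/(\lambda N)$. Also, $\cR/\cM$ is small when $\theta$ is large, and $\cR$ is bounded when $\theta$ is bounded and $N$ is large. Hence
\[
\EE_{(1,N)}\tau\simeq\cM+\log N\qquad\text{uniformly in }\lambda\in(0,\infty).
\]
If $\lambda^2N\to\infty$ and $\lambda^3N\to0$, then $\cM\simeq e^{\lambda^2N}/(\lambda^2N)$. The two terms are therefore comparable when $\lambda^2N=\log\log N+\log\log\log N+O(1)$.
\end{remark}

\subsection{Graphs with Hubs}
Fix $\lambda>0$ and integers $m,M\ge1$. Let $\mathscr G_N$ be the class of graphs whose vertex set is partitioned into a set $O$ of $m$ \emph{hubs} and \emph{branches} $U_1,\dots,U_N$ in such a way that:
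\begin{itemize}
\item $1\le|U_n|\le M$, and no edge joins two different branches;
\item for each $n$, the edges that meet $U_n$ form a connected graph on $O\cup U_n$.
\end{itemize}
Edges between hubs are allowed, and a branch need not be connected. For $m=1$, the class contains every connected graph in which the removal of one vertex leaves $N$ components of size at most $M$.

The constants in our formula are computed one branch at a time. For a branch $U$, let $Q$ be the generator of the contact process on $U$ alone. For $i\in O$, $x\in U$ and $\eta\subseteq U$, put
\[
\kappa_i(\eta)=\lambda|\{y\in\eta:y\sim i\}|,\qquad
V_xf(\eta)=f(\eta\cup\{x\})-\one_{x\notin\eta}f(\eta),\qquad
V_i=\lambda\sum_{x\in U,\,x\sim i}V_x .
\]
We also regard $\kappa_i$ as a multiplication operator, and set
\[
B=Q-\sum_{i\in O}\kappa_i,\qquad A=B+\sum_{i\in O}V_i .
\]
Thus $B$ generates the process on $U$ killed when it sends an arrow to a hub, and $A$ generates the process on $U$ with all hubs permanently infected. Let $\nu$ be the stationary law of $A$, and let $h(\eta)=\nu\{\zeta:\zeta\cap\eta=\emptyset\}$. By duality, $h(\eta)$ is the probability that the process on $U$ started from $\eta$ never sends an arrow to a hub. In particular $Bh=0$. For $t\ge0$, define
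\[
\rho^U=\nu h,\qquad J^U_{ij}=\frac{\nu V_iV_jh}{\rho^U},\qquad
a^U_i(t)=\frac{\nu e^{tB}\kappa_ih}{\rho^U},\qquad
a^U_i(-t)=\frac{\nu\kappa_ie^{tA}h}{\rho^U}.
\]
For the whole graph, let $\rho=\prod_n\rho^{U_n}$, and let $J_{ij}$ and $a_i$ be the averages of $J^{U_n}_{ij}$ and $a^{U_n}_i$ over $n$. Put
\[
K_i=\sum_jJ_{ij},\qquad \alpha_i=\frac{a_i(0)}{K_i},\qquad
I_i=\int_0^\infty\Bigl[\frac{a_i(t)}{a_i(-t)-a_i(t)}-\frac{\alpha_i}{t}\one_{t<1}\Bigr]dt .
\]
Let $\mathsf L=\operatorname{diag}(K_i)-J$, and let $\mathsf D$ be the determinant of $\mathsf L$ with one row and the corresponding column removed ($\mathsf D=1$ if $m=1$). Lemma \ref{lem:J} will show that $K_i,\alpha_i,e^{I_i}$ and $\mathsf D$ are bounded and bounded away from zero. Define $\gamma$ by
\begin{equation}\label{eq:gamma}
\frac1\gamma=\frac{\sqrt{\mathsf D}}{\rho}\Bigl(\frac N{2\pi}\Bigr)^{\frac{m-1}2}\prod_{i\in O}\frac{\Gamma(1+\alpha_i)}{(NK_i)^{\alpha_i}e^{2I_i}} .
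\end{equation}
Finally, let $\chi(\xi)=1$ if $\xi$ contains a hub, and $\chi(\xi)=1-\prod_nh^{U_n}(\xi\cap U_n)$ otherwise.

\begin{theorem}[Eyring--Kramers law on graphs with hubs]\label{thm:hubs}
For each $s>0$, as $N\to\infty$,
\[
\gamma\,\EE_\xi\tau=\chi(\xi)+o(1),\qquad \PP_\xi[\gamma\tau>s]=\chi(\xi)e^{-s}+o(1),
\]
uniformly over the graphs in $\mathscr G_N$ and the initial states $\xi$.
\end{theorem}

\begin{remark}
On $K_{m,N}$, each branch is one vertex adjacent to all hubs. With $\bar\alpha=1/(1+2m\lambda)$, we have $J_{ij}=\lambda^2$, $\mathsf D=m^{m-2}\lambda^{2m-2}$ and, for $t\ge0$,
\[
a_i(t)=\bar\alpha m\lambda^2e^{-(1+m\lambda)t},\qquad
a_i(-t)-a_i(t)=\frac{m\lambda^2}{1+m\lambda}\bigl(1-e^{-(1+m\lambda)t}\bigr).
\]
Hence $\alpha_i=\bar\alpha$ and $I_i=-\bar\alpha\log(1+m\lambda)$. From any state with an infected hub,
\[
\EE\tau\simeq m^{\frac m2-1}\Bigl(\frac{\lambda^2N}{2\pi}\Bigr)^{\frac{m-1}2}\Gamma(1+\bar\alpha)^m
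\Bigl(\frac{(1+m\lambda)^2}{m\lambda^2N}\Bigr)^{m\bar\alpha}\Bigl(\frac{(1+m\lambda)^2}{1+2m\lambda}\Bigr)^N .
\]
For $m=1$ this is \eqref{eq:jo}. For $N$ triangles sharing a vertex, $\nu$ has weights proportional to $1,\lambda,\lambda,2\lambda^2$, and we obtain, with a constant $C_\lambda$ given by \eqref{eq:gamma},
\[
\EE\tau\simeq C_\lambda N^{-\frac{1+3\lambda}{1+4\lambda+8\lambda^2}}\Bigl(\frac{(1+2\lambda+2\lambda^2)^2}{1+4\lambda+6\lambda^2}\Bigr)^N .
\]
\end{remark}

Section \ref{sec:star} proves Theorem \ref{thm:star} and is independent of the rest. Section \ref{sec:energy} studies the cost of a hub trajectory in one branch. Section \ref{sec:proof} integrates over the trajectories and proves Theorem \ref{thm:hubs}.

\section{Exact Solution on Stars}\label{sec:star}

In this section all constants are absolute, and $r=p^2$. Note that $1-r=(1+2\lambda)/(1+\lambda)^2$ and $\alpha\le1/(1+\lambda)\le2\alpha$.

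\subsection{The Backward Equation}
Write $E_n=\EE_{(1,n)}\tau$, $F_n=\EE_{(0,n)}\tau$, $d_n=E_{n+1}-E_n$ and $e_n=E_n-F_n$. By additivity, the extinction time of a union is the maximum of the extinction times. Hence $d_n,e_n\ge0$, and $d_n$ is nonincreasing in $n$. Conditioning on the first jump gives
\begin{align}
e_n&=1+\lambda(N-n)d_n-nd_{n-1}&&(0\le n\le N),\label{eq:r1}\\
(1+\lambda)e_n-e_{n-1}&=d_{n-1}-1/n&&(1\le n\le N).\label{eq:r2}
\end{align}
Let $P(x)=\sum_n\binom Nnx^n(1-x)^{N-n}E_n$, and put
\[
v(x)=\lambda-(1+\lambda)x,\qquad w(x)=1+\lambda-\lambda x,\qquad f(x)=\lambda N+\frac{1-(1-x)^N}x .
\]

\begin{proposition}[Solution of the backward equation]\label{prop:ode}
We have $E_0=1+\lambda P'(0)$ and, for $0\le x<p$,
\begin{equation}\label{eq:P}
P'(x)=\frac{w(x)^{N+\alpha}}{v(x)^{1+\alpha}}\int_x^p\frac{f(t)\,v(t)^\alpha}{w(t)^{N+1+\alpha}}\,dt .
\end{equation}
\end{proposition}

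\begin{proof}
Let $\widetilde P$ be defined like $P$, with $e_n$ in place of $E_n$. Averaging \eqref{eq:r1} over $n\sim\operatorname{Binom}(N,x)$ gives $\widetilde P=1+vP'$. At $x=0$ this is the first claim. Averaging \eqref{eq:r2} over $n-1\sim\operatorname{Binom}(N-1,x)$ and multiplying by $N$ gives
\[
w\widetilde P'+\lambda N\widetilde P=P'-\frac{1-(1-x)^N}x .
\]
Thus $W=vP'$ satisfies $wW'+(\lambda N-1/v)W=-f$. Since $(1+\lambda)w-\lambda v=1/\alpha$, this can be written as
\[
\bigl(v^\alpha w^{-N-\alpha}W\bigr)'=-fv^\alpha w^{-N-1-\alpha}.
\]
Integrate from $x$ to $p$, and use $v(p)=0$.
\end{proof}

Taking $x=0$ and $t=ps$ proves \eqref{eq:exact}. For general $x=ps$, substitute $y=v(t)w(x)/(w(t)v(x))$ in \eqref{eq:P}. Then $w(x)/w(t)=1+\beta(1-s)(1-y)$, where $\beta=\alpha\lambda^2=r/(1-r)$, and
\begin{equation}\label{eq:P2}
P'(ps)=\alpha\int_0^1f(t)\,y^\alpha\bigl(1+\beta(1-s)(1-y)\bigr)^{N-1}dy,\qquad t\ge p\bigl(1-y(1-s)\bigr).
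\end{equation}
The lower bound on $t$ follows from $w(t)\le w(x)$.

\subsection{Asymptotic Analysis}
We use two elementary bounds. Since $\alpha/(1-r)\ge1/4$ and $(1-ry)^{N-1}\le e^{1-\theta y}$,
\begin{equation}\label{eq:R}
\cR\ge\frac{ce^\theta}{(1+\theta)^2}\ge c'(1+\theta),\qquad
\frac{\alpha}{(1-r)^{N}}\int_0^1y^\alpha(1-ry)^{N-1}\Bigl(1+\log\frac1{1-y}\Bigr)dy=O(\cR).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:star}]
It remains to prove \eqref{eq:on} and \eqref{eq:off}.

\step1 The state $(1,0)$.
Let $g(s)=(1-s)^\alpha(1-rs)^{-N-1-\alpha}$. The substitution $y=(1-s)/(1-rs)$ gives
\[
\int_0^1g=(1-r)^{-N}\int_0^1y^\alpha(1-ry)^{N-1}dy=\frac{r^{-1-\alpha}}{(1-r)^{N}}\int_0^rt^\alpha(1-t)^{N-1}dt .
\]
In particular $\alpha\int g=O(\cR)$. An integration by parts shows that
\[
Nr^{-\alpha}\int_r^1t^\alpha(1-t)^{N-1}dt=(1-r)^N\bigl(1+O(\alpha/\theta)\bigr).
\]
Therefore
\[
1+\theta\int_0^1g=\frac{\Gamma(1+\alpha)\Gamma(N+1)}{r^\alpha(1-r)^N\Gamma(N+1+\alpha)}+O(\alpha/\theta).
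\]
By log-convexity, $N^\alpha\le\Gamma(N+1+\alpha)/\Gamma(N+1)\le(N+1)^\alpha$. Hence $1+\theta\int g=\cM+O(\cR)$ if $\theta\ge1/4$. The same holds if $\theta<1/4$, because both sides are then bounded and $\cR\ge c'$.

For the other term in \eqref{eq:exact}, note that $k(s)=((1-rs)^{-N-1-\alpha}-1)/s$ is increasing. Thus
\[
\int_0^1\frac{|g(s)-1|}s\,ds\le1+\int_0^1(1-s)^\alpha k(s)\,ds\le1+C\int_{1/2}^1(1-s)^\alpha k(s)\,ds\le1+2C\int_0^1g .
\]
So we may replace $g$ by $1$ in that term at a cost $O(\cR)$. It then equals $(1-p)(\log(1+pN)+O(1))$. Since $p\log(1+pN)\le\theta=O(\cR)$, we obtain \eqref{eq:on} for $n=0$.

\step2 We show that $P(p)-P(0)=O(\cR)$.
In \eqref{eq:P2} we have $pf(t)\le p\lambda N+1/\max\{s,1-y\}$. Insert this in $P(p)-P(0)=p\int_0^1P'(ps)\,ds$ and integrate first in $s$. Since $1+\beta(1-y)=(1-ry)/(1-r)$, the second summand contributes $O(\cR)$ by \eqref{eq:R}. The first contributes
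\[
\frac1{1+\lambda}\int_0^1y^\alpha\,\frac{(1+\beta(1-y))^N-1}{1-y}\,dy .
\]
The last fraction is nonincreasing in $y$. Hence the integral is at most a constant times its part over $[0,1/2]$, and \eqref{eq:R} applies again.

\step3 The states $(1,n)$.
Let $k=\min\{N,\lceil2pN\rceil\}$, which is comparable to $1+pN$. Suppose that $pN\ge1/2$. By the Paley--Zygmund inequality, a $\operatorname{Binom}(N,p)$ variable is at least $k/8$ with probability bounded below. By concavity and Step 2, $E_k-E_0\le C(P(p)-P(0))=O(\cR)$. If $pN<1/2$, then $k=1$ and $d_0=P'(0)/N=O(1)$ by \eqref{eq:P2}. This proves \eqref{eq:on} for $n\le k$.

Let $n>k$. By \eqref{eq:r1} and $d_j\le d_{j-1}$,
\[
0\le e_j\le1-(1+\lambda)(j-pN)d_{j-1}.
\]
Thus $e_k\le1$, and $d_{j-1}\le1/(j-pN)$ for $j>k$. The latter gives $E_n-E_k\le\log(n/k)+O(1)$. Summing \eqref{eq:r2} gives $E_n-E_k\ge H_n-H_k-e_k$. Together these prove \eqref{eq:on}.

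\step4 The states $(0,n)$.
Put $w_j=\lambda(1+\lambda)^{j-n-1}$, so that $\sum_{j=1}^nw_j=\chi_n$. Solving $(1+\lambda)F_n=F_{n-1}+\lambda E_n+1/n$ with $F_0=0$ gives
\[
F_n=\chi_nE_n+(1-\chi_n)H_n+\sum_{j=1}^nw_j(E_j-E_n+H_n-H_j).
\]
By \eqref{eq:on}, the last bracket is $O(\log(n/j)+\cR)$. Since $w_j$ increases with $j$, Chebyshev's sum inequality gives $\sum_jw_j\log(n/j)\le\chi_n$. This proves \eqref{eq:off}.
\end{proof}

\section{Energy Landscape}\label{sec:energy}

From now on, constants depend only on $\lambda,m,M$. There are finitely many isomorphism types of branches, so estimates for one branch hold uniformly. In this section we fix a branch $U$ and omit the superscript $U$. The quantities $K_i$ and $\mathsf L$ are formed from $J=J^U$.

\subsection{Hub Paths}
A \emph{path} is a function $u:\RR\to\{0,1\}^O$ with finitely many jumps, whose coordinates all equal $1$ near $-\infty$ and $0$ near $+\infty$. Let $u^0$ be the path with $u_i^0(t)=\one_{t<0}$ for all $i$. Call $(i,t)$ a \emph{source} if $u_i(t)=1$ and a \emph{sink} otherwise.

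Let $\phi(u)$ be the probability that no infection path runs from a source through $U$ to a sink. Let $\PP_u$ be the law of the graphical construction conditioned on this event. Let $\eta_t$ be the set of vertices of $U$ that are reached at time $t$ from a source. Let $\zeta_t$ be the set of those from which a sink is reached, starting at time $t$. Both sets are defined through infection paths in $U$.

Let $\mathscr P_u(s,t)$ be the time-ordered exponential of $B+\sum_iu_i(\cdot)V_i$ over $[s,t]$. It is a substochastic matrix. Put $\mu_t=\nu\mathscr P_u(-\infty,t)$ and $h_t=\mathscr P_u(t,\infty)h$, which make sense because $\nu A=0$ and $Bh=0$. The Feynman--Kac formula gives, for every $t$,
\[
\phi(u)=\mu_th_t,\qquad \EE_u\kappa_i(\eta_t)=\frac{\mu_t\kappa_ih_t}{\phi(u)},\qquad
\Sigma_i(u;t):=\frac{\mu_tV_ih_t}{\phi(u)}=\EE_u[\kappa_i(\eta_t)-\kappa_i(\zeta_t)].
\]
For the last identity, apply $V_x$ to $\eta\mapsto\one\{\eta\cap\zeta_t=\emptyset\}$: this multiplies it by $\one_{x\in\eta}-\one_{x\in\zeta_t}$. In particular, $\phi(u^0)=\rho$ and $\EE_{u^0}\kappa_i(\eta_t)=a_i(t)$. By time reversal,
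\[
\sigma_i(t):=\Sigma_i(u^0;t)=a_i(t)-a_i(-t).
\]

\subsection{Correlation Inequalities}
We use the following result, which is \cite[Theorem 1.3]{bhk} in the directed version given in Section 3 of that paper.

\begin{theorem}[van den Berg--H\"aggstr\"om--Kahn]\label{thm:bhk}
Let the edges of a finite directed graph be open independently, and let $S$ and $X$ be disjoint sets of vertices. Conditionally on the event $S\not\to X$ that no open path leads from $S$ to $X$, any two increasing functions of the set of vertices reachable from $S$ have nonnegative covariance.
\end{theorem}

\begin{lemma}[Monotonicity]\label{lem:mono}
If $u\le u'$, then $\Sigma_i(u;t)\le\Sigma_i(u';t)$. Moreover, $\eta_0$ is positively associated under $\PP_{u^0}$, and $Y_y(\eta)=h(\eta\cup\{y\})/h(\eta)$ is increasing in $\eta$ for each $y\in U$.
\end{lemma}

\begin{proof}
In the setting of Theorem \ref{thm:bhk}, fix a vertex $z$ and consider $\PP[S\to z\mid S\not\to X]$. It decreases when $X$ is enlarged to $X'$, since $\{S\not\to X'\}$ is a decreasing event of the set reachable from $S$.

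It also increases when $S$ is enlarged to $S'$. To see this, let $W$ be the set of vertices from which $X$ is reachable. Given $W$, with $W\cap S=\emptyset$, the probability of $S\to z$ is its probability in the graph with $W$ deleted. This is decreasing in $W$, and so is the event $\{S'\not\to X\}$. Theorem \ref{thm:bhk} for the reversed graph gives $\PP[S\to z\mid S'\not\to X]\ge\PP[S\to z\mid S\not\to X]$, which implies the claim.

These two facts and Theorem \ref{thm:bhk} pass to the graphical construction by discretizing time. Raising $u$ adds sources and removes sinks. It therefore increases $\PP_u[x\in\eta_t]$ and, by time reversal, decreases $\PP_u[x\in\zeta_t]$. This proves the first assertion. The second is Theorem \ref{thm:bhk}. The third is the monotonicity in $X$, because $Y_y(\eta)=\nu[y\notin\zeta\mid\zeta\cap\eta=\emptyset]$.
\end{proof}

\begin{lemma}[Nondegeneracy]\label{lem:J}
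The matrix $J$ is symmetric and has nonnegative entries. We have $J_{ii}>0$, and the pairs with $J_{ij}>0$ form a connected graph on $O$. The function $\sigma_i$ is odd and nonincreasing, and
\[
|\sigma_i'(t)+K_i|\le C|t|,\qquad |\sigma_i(t)|\ge c\min\{|t|,1\}.
\]
The function $a_i$ is positive, bounded and Lipschitz, and $a_i(t)\le Ce^{-ct}$ for $t\ge0$.
\end{lemma}

\begin{proof}
The $V_x$ commute, so $J$ is symmetric, and $V_x^2$ is the identity. Under $\PP_{u^0}$, the sets $\eta_0$ and $\zeta_0$ are independent samples of $\nu$ conditioned to be disjoint. By symmetry, $s_x=\one_{x\in\eta_0}-\one_{x\in\zeta_0}$ has mean zero. For $x\ne y$,
\[
\frac{\nu V_xV_yh}{\rho}=\EE_{u^0}[s_xs_y]
=2\Cov(\one_{x\in\eta_0},\one_{y\in\eta_0})+2\Cov(\one_{x\in\eta_0},Y_y(\eta_0)).
\]
Both covariances are nonnegative by Lemma \ref{lem:mono}.

We claim that the second is positive if $x$ and $y$ lie in the same component of $U$. Write $h(\eta)=\EE e^{-\ell(\eta)}$, where $\ell(\eta)$ is the time integral of $\sum_i\kappa_i$ along the contact process on $U$ started from $\eta$. By additivity, $\ell(\{x,y\})\le\ell(\{x\})+\ell(\{y\})$. The inequality is strict with positive probability, since the two infections can meet and then reach a neighbor of a hub. Harris' inequality now gives $h(\{x,y\})>h(\{x\})h(\{y\})$, that is, $Y_y(\{x\})>Y_y(\emptyset)$. So $\{x\in\eta\}$ is contained in the event $\mathcal A=\{Y_y>Y_y(\emptyset)\}$. For small $\varepsilon>0$, the function $Y_y-\varepsilon\one_{\mathcal A}$ is still increasing. The second covariance is therefore at least $\varepsilon\,\PP_{u^0}[x\in\eta_0]\,\PP_{u^0}[\eta_0\notin\mathcal A]>0$. Hence $J_{ij}>0$ whenever $i$ and $j$ have neighbors in a common component of $U$. This proves the assertions on $J$.

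Applying Lemma \ref{lem:mono} to translates of $u^0$ shows that $\sigma_i$ is nonincreasing. For $t\ge0$ we have $\sigma_i(t)=\nu e^{tB}V_ih/\rho$. Its second derivative is bounded. Since $\nu B=-\sum_j\nu V_j$, its derivative at $0$ is $-K_i$. The bounds on $\sigma_i$ follow. The last assertion holds because $\kappa_i(\emptyset)=0$ and the process on $U$ dies out exponentially fast.
\end{proof}

The conclusions of Lemma \ref{lem:J} are preserved by averaging over the branches of a graph in $\mathscr G_N$. For the connectivity, note that at least $cN$ branches have the same type.

\subsection{The Cost of a Path}
The \emph{center} of the coordinate $u_i$ is $x_i=\int(u_i(t)-\one_{t<0})\,dt$. Its centered version is $v_i=u_i(\cdot+x_i)$. Let $\bar x$ be the mean of the $x_i$, and put
\[
D_s(u)=\sum_i\int|t-s|\,|u_i(t)-\one_{t<s}|\,dt,\qquad D(u)=D_{\bar x}(u).
\]
We use the same notation for a single coordinate. The integrand equals $(t-s)(u_i(t)-\one_{t<s})$, so
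\begin{equation}\label{eq:D}
D_s(u)=\sum_i\Bigl[D(v_i)+\frac12(x_i-s)^2\Bigr].
\end{equation}

\begin{proposition}[Global bound]\label{prop:global}
If the jumps of $u$ lie in $[0,T]$, where $T\ge1$, then
\[
\phi(u)\le\rho\exp\bigl(-cD(u)/T^2\bigr).
\]
\end{proposition}

\begin{proof}
Let $u^{(t)}$ be the path equal to $u$ before time $t$ and to $0$ afterwards. Then $\phi(u^{(t)})=\mu_th$, and $Bh=0$ gives
\[
\log\frac{\phi(u)}\rho=\sum_i\int u_i(t)\,\Sigma_i(u^{(t)};t)\,dt .
\]
Fix $i$, $t$ and a small $\delta>0$. Let $u'\ge u^{(t)}$ be the path that vanishes after $t$, agrees with $u$ on $[t-\delta,t)$ in the coordinates $j$ with $J_{ij}>0$, and equals $1$ elsewhere. By Duhamel's formula and $\nu V_ih=0$,
\[
\nu\mathscr P_{u'}(t-\delta,t)V_ih=-\rho\sum_{j:J_{ij}>0}\bigl(J_{ij}+O(\delta)\bigr)\int_{t-\delta}^t(1-u_j(s))\,ds .
\]
Choose $\delta$ so small that the brackets are bounded below. Since $\Sigma_i(u^{(t)};t)\le\Sigma_i(u';t)$ by Lemma \ref{lem:mono}, we obtain $\log(\phi(u)/\rho)\le-c\,\mathcal E$, where
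\[
\mathcal E=\sum_{i,j:J_{ij}>0}\iint_{0<t-s<\delta}u_i(t)(1-u_j(s))\,ds\,dt .
\]

It remains to compare $\mathcal E$ with $D(u)$. Let $n=m+\lceil T/\delta\rceil$. Given hubs $i,j$, choose hubs $j=i_0,\dots,i_n=i$ with $J_{i_li_{l+1}}>0$ for all $l$. For $0\le s<t\le T$, put $t_l=s+l(t-s)/n$. A sequence of zeros and ones that starts at $0$ and ends at $1$ has an ascent, so
\[
u_i(t)(1-u_j(s))\le\sum_{l<n}u_{i_{l+1}}(t_{l+1})(1-u_{i_l}(t_l)).
\]
The map $(s,t)\mapsto(t_l,t_{l+1})$ has Jacobian $1/n$. Integrating and averaging over $i,j$, with $\bar u=m^{-1}\sum_iu_i$, gives
\[
n^2\mathcal E\ge\iint_{s<t}\bar u(t)(1-\bar u(s))\,ds\,dt=\int_0^Tt\,\bar u(t)\,dt-\frac{\bar x^2}2=\frac{D(u)}m .\qedhere
\]
\end{proof}

For a single coordinate $v$, define $S_i(v)=\int\sigma_i(t)(v(t)-\one_{t<0})\,dt$.

\begin{proposition}[Local expansion]\label{prop:local}
Let $\varepsilon>0$ be small. If $v$ is centered, $D(v)\le\varepsilon^2$ and $|y|\le2\varepsilon$, then
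\begin{equation}\label{eq:shift}
S_i(v(\cdot-y))=S_i(v)-\tfrac12K_iy^2+O(\varepsilon^3).
\end{equation}
If $u$ is a path with $D(u)\le\varepsilon^2$, then
\[
\log\frac{\phi(u)}\rho=\sum_iS_i(v_i)-\frac12x^\top\mathsf Lx+O(\varepsilon^3),\qquad
\EE_u\kappa_i(\eta_t)=a_i(t-x_i)+O(\varepsilon).
\]
\end{proposition}

\begin{proof}
A set $\mathcal S\subset\RR$ satisfies $\int_{\mathcal S}|t|\,dt\ge|\mathcal S|^2/4$. Hence $\int|v-\one_{t<0}|\le2\varepsilon$. We have
\[
S_i(v(\cdot-y))=\int_0^y\sigma_i+\int\sigma_i(t+y)(v(t)-\one_{t<0})\,dt .
\]
By Lemma \ref{lem:J}, $\sigma_i(t+y)=\sigma_i(t)-K_iy+O(|y|(|t|+|y|))$. Since $v$ is centered, \eqref{eq:shift} follows.

For the second part, translate time so that $\bar x=0$, and put $q=u-u^0$. Then $\int|q_i|=O(\varepsilon)$ and $\int|t||q_i|\le\varepsilon^2$. Expand $\mathscr P_u$ around $\mathscr P_{u^0}$ by iterating Duhamel's formula. The expansion to order zero gives the estimate for $\EE_u\kappa_i(\eta_t)$, since $a_i$ is Lipschitz and $x_i=O(\varepsilon)$. The expansion to order two gives
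\begin{align*}
\frac{\phi(u)}\rho&=1+\sum_iS_i(u_i)+\sum_{i,j}\iint_{s<t}\bigl(J_{ij}+O(|s|+|t|)\bigr)q_i(s)q_j(t)\,ds\,dt+O(\varepsilon^3)\\
&=1+\sum_iS_i(u_i)+\frac12x^\top Jx+O(\varepsilon^3).
\end{align*}
The two middle terms are $O(\varepsilon^2)$. Take logarithms and apply \eqref{eq:shift} with $v=v_i$ and $y=x_i$.
\end{proof}

\section{Proof of the Eyring--Kramers Law}\label{sec:proof}

We now consider a graph in $\mathscr G_N$. The symbols $\rho,a_i,\sigma_i,S_i,K_i,\mathsf L$ refer to the whole graph, so $\rho$ is a product over the branches and the others are averages. Put $T=\lceil\log^3N\rceil$ and $\Delta=T^6$.

Let $k(u)$ be the number of upward jumps of $u$. Let $du$ be Lebesgue measure on the jump times, summed over all possible numbers of jumps. For one coordinate, translation invariance gives a factorization $du_i=dx_i\,d'v_i$, where $d'v$ is a measure on centered paths. Call a centered path $v$ \emph{regular} if $k(v)\le\Delta$ and $ND(v)\le\Delta$. Call $u$ regular if every $v_i$ is regular and $N(x_i-\bar x)^2\le\Delta$ for all $i$.

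\subsection{Integration over One Hub}

\begin{lemma}[Entropy bound]\label{lem:entropy}
Fix $C_1,c_1>0$. The integral of $(C_1N)^{k(u)}e^{-c_1ND(u)/T^2}$, over the paths with jumps in a given interval of length $4T$, is at most $\exp(O(T^2\log N))$. For large $N$, the paths that are not regular contribute at most $e^{-T^3}$.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, we may replace $D$ by $D_s$ and sum over the $O(NT)$ relevant points $s\in N^{-1}\mathbb Z$, at the cost of a constant factor. For fixed $s$, the integral factorizes over the hubs. Give each jump, upward or downward, the weight $\omega=\sqrt{C_1N}$; this only increases the integrand. Each factor is then an entry of the time-ordered exponential of a symmetric $2\times2$ matrix. Its off-diagonal entries are $\omega$, and its diagonal entries are $0$ and $-c_1N|t-s|/T^2$. Its largest eigenvalue is at most $\min\{\omega,C_1T^2/(c_1|t-s|)\}$, and the integral of this over $t$ is $O(T^2\log N)$.

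If $u$ is not regular, then $k(u)>\Delta$ or $ND(u)>\Delta/2$. The first assertion with $(2C_1,c_1/2)$ in place of $(C_1,c_1)$ bounds the contribution of these paths by $\exp(-cT^4+O(T^2\log N))$.
\end{proof}

Fix a hub and drop its index. For a single coordinate $v$ with center $x$, and for $\beta\in\RR$, put
\[
w^\beta(v)=e^{NS(v)}\prod_rN(a(r)+\beta)_+,
\]
where $r$ runs over the upward jumps of $v$. Define
\[
Z^\beta(R,R')=\int e^{-R-x}w^\beta(v)\,dv,\qquad Y^\beta(R,R')=e^{-R}\int_{\text{regular}}w^\beta(v)\,d'v .
\]
Both integrals are over paths with jumps in $[-R,R']$. For $R\ge1$, let $I(R)$ be the integral that defines $I$, restricted to $[0,R]$.

\begin{proposition}[Level crossing]\label{prop:LZ}
Uniformly in $1\le R,R'\le2T$ and $|\beta|\le2N^{-1/3}$,
\[
Z^\beta(R,R')\simeq\frac{\sqrt{2\pi}}{\Gamma(1+\alpha)}(NK)^{\alpha-\frac12}e^{I(R)+I(R')} .
\]
\end{proposition}

\begin{proof}
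Let $b=(a+\beta)_+$. Let $f(t)$ and $g(t)$ be the total weights of the trajectories on $[-R,t]$ that start at $1$ and end at $1$ and $0$, respectively. Here a trajectory has weight $\exp(\int(N\sigma-1)v)\prod_rNb(r)$. Then
\[
f'=(N\sigma-1)f+Nbg,\qquad g'=f,\qquad f(-R)=1,\qquad g(-R)=0,
\]
and $Z^\beta=g(R')\exp(-N\int_{-R}^0\sigma)$. Fix a large $z$, and put $\epsilon=z/\sqrt{NK}$ and $\omega(t)=\min\{|t|,1\}$. In this proof, $o_*(1)$ denotes an error that vanishes when first $N\to\infty$ and then $z\to\infty$. For $|t|\ge\epsilon$, the function $s=|N\sigma-1|$ satisfies $s\ge cN\omega$ and $|s'|\le CN$. We will use that
\begin{equation}\label{eq:err}
\frac1{N\epsilon^2}+\int_{\epsilon\le|t|\le2T}\frac{dt}{N\omega^3}=o_*(1),\qquad
\int_{\epsilon\le|t|\le2T}\Bigl|\frac{Nb}s-\frac a{|\sigma|}\Bigr|\,dt=o_*(1).
\end{equation}

\step1 The interval $[-R,-\epsilon]$.
The ratio $y=g/f$ satisfies $y'=1-sy-Nby^2$ and $y(-R)=0$. Since $1/s$ is nondecreasing here, $0\le y\le1/s$. We have
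\[
(\log f)'=s+Nby=s+\frac{Nb}s\bigl(1-y'-Nby^2\bigr).
\]
Integrate, treating the term with $y'$ by parts and using $|(Nb/s)'|\le C/\omega^2$. By \eqref{eq:err}, the terms with $y'$ and $y^2$ contribute $o_*(1)$. For $t>0$ we have $a(-t)/\sigma(-t)-1=a(t)/|\sigma(t)|$. Also $N\int_{-\epsilon}^0\sigma\to z^2/2$. Therefore
\begin{equation}\label{eq:left}
f(-\epsilon)\exp\Bigl(-N\int_{-R}^0\sigma\Bigr)=e^{-z^2/2}\epsilon^{-\alpha}e^{I(R)}(1+o_*(1)).
\end{equation}

\step2 The interval $[-\epsilon,\epsilon]$.
Let $G(w)=\sqrt{NK}\,g(w/\sqrt{NK})/f(-\epsilon)$. Then $G'(-z)=1$ and, by Step 1, $0\le G(-z)\le2/z$. As $N\to\infty$, the coefficients of the equation for $G$ on $[-z,z]$ differ by $o(1)$ from those of
\[
G''+wG'-\alpha G=0 .
\]
This equation has the solutions $G_*(w)$ and $G_*(-w)$, where $G_*(w)=\int_0^\infty t^\alpha e^{-(t-w)^2/2}dt$. As $z\to\infty$,
\[
G_*(z)\sim\sqrt{2\pi}\,z^\alpha,\quad G_*'(-z)\sim\Gamma(1+\alpha)z^{-\alpha}e^{-z^2/2},\quad
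\frac{G_*'(z)}{G_*(z)}\sim\frac\alpha z,\quad\frac{G_*(-z)}{G_*'(-z)}\sim\frac1z .
\]
Consequently, the solution $c_1G_*(w)+c_2G_*(-w)$ with the above initial data has $c_1=(1+O(z^{-2}))/G_*'(-z)$ and $c_2=O(1)$. It follows that
\begin{equation}\label{eq:core}
g(\epsilon)=\frac{f(-\epsilon)}{\sqrt{NK}}\,\frac{\sqrt{2\pi}\,z^{2\alpha}e^{z^2/2}}{\Gamma(1+\alpha)}(1+o_*(1)),\qquad
\frac{f(\epsilon)}{g(\epsilon)}\le\frac C\epsilon .
\end{equation}

\step3 The interval $[\epsilon,R']$.
Now $y=f/g$ satisfies $y'=Nb-sy-y^2$. For large $z$ and a large constant $C$ independent of $z$, the function $C/\omega$ is a supersolution. So $0\le y\le C/\omega$ by \eqref{eq:core}. Integrating $(\log g)'=y=(Nb-y'-y^2)/s$ as in Step 1 gives
\[
g(R')=g(\epsilon)\,\epsilon^{-\alpha}e^{I(R')}(1+o_*(1)).
\]
Combine this with \eqref{eq:left} and \eqref{eq:core}, and use $z^2/\epsilon^2=NK$.
\end{proof}

\begin{lemma}[Centered paths]\label{lem:Y}
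Uniformly in $2\le R,R'\le T+2$ and $|\beta|\le N^{-1/3}$,
\[
Y^\beta(R,R')\simeq\frac{(NK)^\alpha}{\Gamma(1+\alpha)}e^{I(R)+I(R')} .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=\sqrt{\Delta/N}$ and $\beta_\pm=\beta\pm N^{-1/3}$. Let $v$ be regular and centered, and let $|x|\le\varepsilon$. By \eqref{eq:shift} and the Lipschitz continuity of $a$,
\[
(1-o(1))\,w^{\beta_-}(v(\cdot-x))\le e^{-NKx^2/2}w^\beta(v)\le(1+o(1))\,w^{\beta_+}(v(\cdot-x)).
\]
Every path with jumps in $[-2T,2T]$ has weight at most $(CN)^ke^{-cND_0/T}$, and $D_0=D+x^2/2$. By Lemma \ref{lem:entropy}, the paths that are irregular or have $|x|>\varepsilon$ contribute $O(e^{-T^3})$ to $Z^{\beta_-}$. Integrating over $x$ and $v$, we find that $\sqrt{2\pi/(NK)}\,Y^\beta(R,R')$ lies between
\[
(1-o(1))Z^{\beta_-}(R-\varepsilon,R'-\varepsilon)-O(e^{-T^3})\quad\text{and}\quad(1+o(1))Z^{\beta_+}(R+\varepsilon,R'+\varepsilon).
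\]
Proposition \ref{prop:LZ} completes the proof.
\end{proof}

\subsection{Flux Estimate}
Let $\Lambda$ be the probability that no infection path leads from $O\times(-\infty,0]$ to $O\times[T,\infty)$. Equivalently, start the process with all hubs infected and with the branches sampled independently from their laws $\nu$. Then $\Lambda$ is the probability that no hub is infected after time $T$.

\begin{proposition}[Flux estimate]\label{prop:flux}
We have $\Lambda\simeq T\gamma$.
\end{proposition}

\begin{proof}
We decompose according to the trajectory $u$ of the hubs. Between its jumps, the branches evolve independently under the matrices $\mathscr P_u$. A hub recovers at rate $1$. A hub $i$ becomes infected at time $r$ at rate
\[
X_i(r)=\sum_n\kappa_i(\eta_r^n)+\lambda\sum_{j\in O,\,j\sim i}u_j(r),
\]
where $\eta^n$ is the state of the $n$th branch. Hence
\begin{equation}\label{eq:path}
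\Lambda=\int\exp\Bigl(-\sum_ix_i-\lambda\sum_{\{i,j\}}\int|u_i-u_j|\Bigr)\prod_n\phi^{U_n}(u)\;\EE_u\Bigl[\prod_{(i,r)}X_i(r)\Bigr]du .
\end{equation}
Here $u$ ranges over the paths with jumps in $[0,T]$, the pair $\{i,j\}$ over the edges between hubs, and $(i,r)$ over the upward jumps of $u$. Under $\EE_u$ the branches are independent, with the conditioned laws of Section \ref{sec:energy}. We have $X_i\le CN$. By Proposition \ref{prop:global} and Lemma \ref{lem:entropy}, irregular paths contribute at most $\rho e^{-T^3}=o(\gamma)$.

Let $u$ be regular. Then $D(u)\le2m\Delta/N$, and the sum over $\{i,j\}$ is $o(1)$. Expand the product of the $X_i(r)$, so that each factor selects a branch or a hub. For a lower bound, keep only the terms in which the factors select distinct branches. For an upper bound, replace by a constant each factor that selects a hub or a previously selected branch. With $k=k(u)$, this shows that the expectation lies between the two products
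\[
\prod_{(i,r)}\Bigl(\sum_n\EE_u\kappa_i(\eta^n_r)\pm Ck\Bigr)_+ .
\]
By Proposition \ref{prop:local}, it therefore lies between $\prod_{(i,r)}N(a_i(r-x_i)\pm N^{-1/3})_+$. The same proposition gives
\[
\prod_n\phi^{U_n}(u)\simeq\rho\exp\Bigl(N\sum_iS_i(v_i)-\frac N2x^\top\mathsf Lx\Bigr).
\]
Integrating over the $v_i$, we find that the regular part of \eqref{eq:path} lies between
\[
(1+o(1))\,\rho\int e^{-Nx^\top\mathsf Lx/2}\prod_iY_i^{\pm N^{-1/3}}(x_i,T-x_i)\,dx .
\]
The integral is over the $x\in[0,T]^m$ with $N(x_i-\bar x)^2\le\Delta$ for all $i$.

The form $x^\top\mathsf Lx$ depends only on the differences of the $x_i$. Fix one coordinate in $[\sqrt T,T-\sqrt T]$. The Gaussian integral over the others is then $(1+o(1))(2\pi/N)^{(m-1)/2}\mathsf D^{-1/2}$, and Lemma \ref{lem:Y} applies with $I_i(x_i),I_i(T-x_i)=I_i+o(1)$. This range contributes $(1+o(1))T\gamma$. The remaining range contributes $O(\sqrt T\gamma)$, because $Y^\beta(R,R')\le e^2Y^\beta(R+2,R'+2)$.
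\end{proof}

\subsection{Proof of the Main Theorem}
It remains to show that $\gamma$ is the extinction rate on long time scales. Note that $e^{-CN}\le\gamma\le e^{-cN}$ for large $N$. Let $\ell=C\log N$, with $C$ so large that, with probability $1-o(1)$, no infection path stays inside a branch throughout a given interval of length $\ell$.

Fix a hub $o$. Call a unit time interval \emph{good} if $o$ is infected for more than half of it, and \emph{bad} otherwise. Let $\xi_t^{\mathrm{all}}$ be the process started with every vertex infected.

\begin{lemma}[Rough estimates]\label{lem:rough}
For large $N$ and every initial state $\xi$, the following hold.
\begin{enumerate}
\item $\PP_\xi[\,[0,1]\text{ is bad}\,]\le e^{-c|\xi|}$.
\item $\PP_\xi[\,[0,1]\text{ is good and }[1,2]\text{ is bad}\,]\le Ce^{-cN}$.
\item $\PP_\xi[\tau\le1]\ge cN^{-m}e^{-C|\xi|}$.
\item $\PP_\xi[\,\xi_{T_0}\ne\emptyset,\ \xi_{T_0}\ne\xi^{\mathrm{all}}_{T_0}\,]\le e^{-N^2}$, where $T_0=N^{C_0}$ and $C_0$ is a large integer.
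\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=1/(8m)$. We begin with two observations.

(F1) Suppose that at time $s$, at least $y$ branches have an infected vertex in a component adjacent to the hub $i$. Then, with probability at least $1-Ce^{-cy}$, the hub $i$ is healthy for a total time at most $2\delta$ in $[s,s+1]$. Indeed, using only its own marks and arrows, each such branch keeps a neighbor of $i$ infected throughout $[s+\delta,s+1]$ with probability at least $c$, independently of the others. Suppose that at least $cy/2$ branches do so. Then the healthy time of $i$ in that interval is dominated by a sum of $1+\operatorname{Poisson}(1)$ independent exponential variables of rate $\lambda cy/2$. A Chernoff bound gives the claim.

(F2) Fix a set of at least $cN$ neighbors of $i$, and let $s<s'\le s+1$. The following holds outside an event of probability $Ce^{-c'N}$: if $i$ is infected for a total time at least $\delta$ in $[s,s']$, then $c'N$ of these neighbors are infected at time $s'$. Indeed, condition on the recovery marks. A positive proportion of the neighbors have no mark in $[s,s+1]$. On the clock that runs only while $i$ is infected, the arrows from $i$ to them are independent Poisson processes. So a positive proportion receive an arrow in the first $\delta$ units of that clock.

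For (1), suppose first that $|\xi|\ge2m$. Then (F1) applies at time $0$ to some hub $i$, with $y\ge c|\xi|$. Choose a type shared by at least $cN$ branches. In this type, $i$ is joined to $o$ by a sequence of at most $m$ hubs, in which consecutive hubs are adjacent to a common component. Apply (F2) and (F1) alternately along this sequence, at times $3\delta,6\delta,\dots$. With probability at least $1-Ce^{-c|\xi|}$, the hub $o$ is then healthy for a total time at most $3m\delta<1/2$ in $[0,1]$. On the other hand, from any nonempty state, with probability at least $c$ the infection reaches $o$ by time $1/4$ and $o$ has no mark in $[0,1]$. These two bounds give (1). Assertion (2) follows from (F2) and (1).

For (3), ask that each hub have a mark and send no arrow in $[0,1/N]$, and that each other vertex of $\xi$ have a mark and send no arrow in $[0,1]$.

For (4), start from a nonempty state. With probability at least $N^{-C}$, all hubs are infected at time $1$, no hub has a mark in $[1,1+\ell]$, and no infection path stays inside a branch throughout $[1,1+\ell]$. On this event $\xi_{1+\ell}=\xi_{1+\ell}^{\mathrm{all}}$. Repeat this attempt $\lfloor T_0/(1+\ell)\rfloor$ times.
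\end{proof}

The use of a coupling such as (4) to obtain an exponential law is standard; see \cite{mmvy,sv}. The main work below is Step 2, which passes from the time scale $T$ to the time scale of the coupling.

\begin{proof}[Proof of Theorem \ref{thm:hubs}]
Until Step 4, the process starts with every vertex infected. Let $q(t)=\PP[\tau\le t]$. Call a time interval \emph{blocked} if no infection path crosses it. Thus $q(t)$ is the probability that $[0,t]$ is blocked.

\step1 Upper bound on $\tau$.
Clearly $q(T)\le\Lambda$. Conversely, suppose that the event defining $\Lambda$ occurs, and that no infection path stays inside a branch throughout $[-\ell,0]$ or throughout $[T,T+\ell]$. Then $[-\ell,T+\ell]$ is blocked. Both events are decreasing, so Harris' inequality gives $q(T+2\ell)\ge(1-o(1))\Lambda$. Disjoint intervals are blocked independently. By Proposition \ref{prop:flux}, uniformly in $s>0$,
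\begin{equation}\label{eq:upper}
\PP[\gamma\tau>s]\le(1+o(1))\,e^{-(1-o(1))s}.
\end{equation}

\step2 We show that $q(T_1)\le(1+o(1))T_1\gamma$, where $T_1=NT_0$.
Let $L=\lceil\log^2N\rceil$. If $[0,T_1]$ is blocked, it contains a minimal blocked interval $[s,s']$ with integer endpoints.

If $s'-s\le L$, then one of at most $T_1/(T-L)+1$ fixed intervals of length $T$ is blocked. By Proposition \ref{prop:flux}, this has probability at most $(1+o(1))T_1\gamma$.

Suppose that $s'-s>L$. Consider the process started at time $s$ and the dual process started at time $s'$, both with every vertex infected. By minimality, they survive until times $s'-1$ and $s+1$, respectively. They never occupy $o$ at the same time, so every unit interval in $[s,s']$ is bad for one of them. Let $\mathcal B$ be the event that there are at least $L/2$ bad intervals $[j,j+1]\subseteq[0,T_1]$ with $j$ an integer and $\xi_j\ne\emptyset$. By self-duality,
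\begin{equation}\label{eq:q}
q(T_1)\le(1+o(1))T_1\gamma+2T_1\PP[\mathcal B].
\end{equation}

By Lemma \ref{lem:rough}(2), the probability that a good interval is followed by a bad one at least $k_0$ times before $T_1$ is at most $(CT_1e^{-cN})^{k_0}$. For a large constant $k_0$, this is $o(\gamma)$. Outside this event, $\mathcal B$ implies that there is a run of at least $2L_1$ consecutive bad intervals, where $L_1=L/(4k_0)$, along which $n_j=|\xi_j|\ge1$. For $j$ in the run, let $W_j$ be the sum of the $n_l$ from $l=j$ to the end of the run.

Fix a large constant $k_1$. We claim that $W_j\ge k_1n_j+L_1$ for some $j$ in the run. Otherwise $W_{j+1}-L_1\le(1-1/k_1)(W_j-L_1)$ throughout the run. Since $W_j\le CNT_1$, we would have $W_j\le L_1+1$ after $O(\log N)$ steps. This is impossible, because at least $2L_1-O(\log N)$ terms remain.

Now fix $j$. By Lemma \ref{lem:rough}(1), the sequence
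\[
\exp\Bigl(c\sum_{j\le l<j'}n_l\Bigr)\one\{[l,l+1]\text{ is bad for all }j\le l<j'\},\qquad j'\ge j,
\]
is a supermartingale started at $1$. Given the past at time $j$, the probability that a run from $j$ has $W_j\ge k_1n_j+L_1$ is therefore at most $e^{-ck_1n_j-cL_1}$. If $k_1$ is large, Lemma \ref{lem:rough}(3) bounds this by $CN^me^{-cL_1}\PP_{\xi_j}[\tau\le1]$. Taking expectations and summing over $j<T_1$ gives
\[
\PP[\mathcal B]\le o(\gamma)+CT_1N^me^{-cL_1}q(T_1).
\]
Since $e^{-cL_1}$ is smaller than every power of $1/N$, the last term can be absorbed into the left-hand side of \eqref{eq:q}.

\step3 Lower bound on $\tau$.
By the Markov property and Lemma \ref{lem:rough}(4), for every $t\ge0$,
\[
\PP[t+T_0<\tau\le t+T_1]\le\PP[\tau>t]\,\bigl(q(T_1)+e^{-N^2}\bigr).
\]
Summing over the multiples $t$ of $T_1-T_0$ gives
\[
1-q(T_0)\le\bigl(q(T_1)+e^{-N^2}\bigr)\Bigl(1+\frac{\EE\tau}{T_1-T_0}\Bigr).
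\]
By Step 2, $\gamma\EE\tau\ge1-o(1)$. Together with \eqref{eq:upper}, this gives $\gamma\EE\tau\to1$. The tail $\PP[\gamma\tau>s]$ is monotone in $s$, is asymptotically at most $e^{-s}$, and has integral tending to $1$. It therefore converges to $e^{-s}$ for every $s$.

\step4 Other initial states.
Suppose that $\xi$ contains a hub. With probability $1-o(1)$, at least $c\sqrt N$ neighbors of this hub are infected at time $N^{-1/2}$. By Lemma \ref{lem:rough}(1) and (2), the process then survives until time $T_0$ with probability $1-o(1)$. By Lemma \ref{lem:rough}(4), its extinction time equals that of $\xi^{\mathrm{all}}_t$ with probability $1-o(1)$, and it is never larger. Since \eqref{eq:upper} gives uniform integrability, both assertions hold for $\xi$.

Suppose that $\xi$ contains no hub. Then some hub is eventually infected with probability $\chi(\xi)$. The first time at which either a hub is infected or the process dies out has mean $O(\log N)$. The strong Markov property at that time completes the proof.
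\end{proof}

\begin{thebibliography}{99}

\bibitem{ad} H. Andersson and B. Djehiche, \emph{A threshold limit theorem for the stochastic logistic epidemic}, J. Appl. Probab. \textbf{35} (1998), 662--670.

\bibitem{bhk} J. van den Berg, O. H\"aggstr\"om and J. Kahn, \emph{Some conditional correlation inequalities for percolation and related processes}, Random Structures Algorithms \textbf{29} (2006), 417--435.

\bibitem{cator} E. Cator and P. Van Mieghem, \emph{Susceptible-infected-susceptible epidemics on the complete graph and the star graph: exact analysis}, Phys. Rev. E \textbf{87} (2013), 012811.

\bibitem{cd} S. Chatterjee and R. Durrett, \emph{Contact processes on random graphs with power law degree distributions have critical value $0$}, Ann. Probab. \textbf{37} (2009), 2332--2356.

\bibitem{harris} T. E. Harris, \emph{Contact interactions on a lattice}, Ann. Probab. \textbf{2} (1974), 969--988.

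\bibitem{hd} X. Huang and R. Durrett, \emph{The contact process on random graphs and Galton Watson trees}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{17} (2020), 159--182.

\bibitem{periodic} Y. Jiang, R. Kassem, G. York, B. Zhao, X. Huang, M. Junge and R. Durrett, \emph{The contact process on periodic trees}, arXiv:1808.01863.

\bibitem{jo} Y. Jo, \emph{The Eyring--Kramers law for the extinction time of the contact process on stars}, arXiv:2405.09501.

\bibitem{lny} P. Lam, O. Nguyen and I. Yang, \emph{Optimal bound for survival time of the SIRS process on star graphs}, arXiv:2412.21138.

\bibitem{liggett} T. M. Liggett, \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}, Springer, 1999.

\bibitem{mmvy} T. Mountford, J.-C. Mourrat, D. Valesin and Q. Yao, \emph{Exponential extinction time of the contact process on finite graphs}, Stochastic Process. Appl. \textbf{126} (2016), 1974--2013.

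\bibitem{ns} O. Nguyen and A. Sly, \emph{Subcritical epidemics on random graphs}, preprint, 2022.

\bibitem{pemantle} R. Pemantle, \emph{The contact process on trees}, Ann. Probab. \textbf{20} (1992), 2089--2116.

\bibitem{sv} B. Schapira and D. Valesin, \emph{Extinction time for the contact process on general graphs}, Probab. Theory Related Fields \textbf{169} (2017), 871--899.

\bibitem{zener} C. Zener, \emph{Non-adiabatic crossing of energy levels}, Proc. Roy. Soc. London Ser. A \textbf{137} (1932), 696--702.

\end{thebibliography}

\end{document}
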